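# FACTORIZATION OF FLAG CONFIGURATIONS AND CONFORMAL BLOCKS OF ARBITRARY LEVEL AND GENUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify every conformal block vector bundle of type A on $\overline{\mathcal M}_{g,n}$, of any level and with any weights, with the direct image of a GIT polarization. In genus zero the bundle is obtained by restricting the classical invariants of $n$ flags to the rulings of a rational normal scroll whose dimension is the level. At level one this recovers a theorem of Giansiracusa–Gibney and Bolognesi–Giansiracusa. The main step is to show, by factorization, that strange duality between $\mathrm{SL}_r$ and $\mathrm{GL}_\ell$ remains an isomorphism on every stable pointed curve. We also extend the relation between level one bundles and cyclic covers to all genera, as an identity of Chern characters.

## 1. Introduction

Bolognesi and Giansiracusa [BG15, Theorem 1.7] used factorization to compare three line bundles on $\overline M_{0,n}$, coming from level one conformal blocks, point configurations, and cyclic covers. They asked for geometric constructions that do the same for vector bundles of higher rank and in positive genus [BG15, Remark 1.8]. This paper gives such a construction for all conformal block bundles of type A.

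We work over $\mathbb C$ and fix $r\ge2$ and $\ell\ge1$. Let $\mathcal B$ be the set of partitions with at most $r$ rows and $\ell$ columns. For $\mu\in\mathcal B$, write $\mu^T$ for the transpose, $\mu^c$ for the complement in the $r\times\ell$ rectangle, and $S_\mu$ for the Schur functor. Each level $\ell$ weight of $\mathfrak{sl}_r$ has a unique representative in $\mathcal P=\{\mu\in\mathcal B:\mu_r=0\}$. A tuple $\lambda=(\lambda^1,\dots,\lambda^n)\in\mathcal B^n$ determines a bundle of coinvariants $\mathbb V(\mathfrak{sl}_r,\ell,\lambda)$ on $\overline{\mathcal M}_{g,n}$ [TUY89]. It is zero unless $|\lambda|:=\sum|\lambda^i|$ is divisible by $r$, and we then write $|\lambda|=rs$. Repeating each row of each $\lambda^i$ exactly $m$ times gives a tuple $\lambda[m]$ of level $\ell$ weights for $\mathfrak{sl}_{mr}$.

### 1.1. Geometric invariant theory.

Suppose that $g=0$. The conformal block bundle is trivial for $s\le\ell$ [BGM15], so we may assume $s\ge\ell$. Let $\mathrm{Fl}$ be the variety of flags $\mathbb P^0\subset\dots\subset\mathbb P^{\ell-1}$ in $\mathbb P^{s-1}$, viewed as flags of quotients of $\mathbb C^s$. The partitions $(\lambda^i)^T$ define a linearization on $\mathrm{Fl}^n$, with invariants and quotient
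$$T(\mathbb C^s,\lambda)=\Big(\bigotimes_i S_{(\lambda^i)^T}\mathbb C^s\Big)^{\mathrm{SL}_s},\qquad \mathcal Q=\mathrm{Fl}^n/\!\!/\mathrm{SL}_s=\operatorname{Proj}\bigoplus_{m\ge0}T(\mathbb C^s,\lambda[m]).$$

A *scroll* over a stable rational curve $(C,p_1,\dots,p_n)$ is a globally generated vector bundle $E$ of rank $\ell$ and degree $s-\ell$, together with an isomorphism $H^0(E)\cong\mathbb C^s$. A configuration of flags is *supported* on the scroll if the $i$th flag lies in the ruling $\mathbb P(E_{p_i})$ for each $i$. Consider the pairs consisting of a smooth pointed curve and a semistable configuration supported on a scroll over it. Let $Y\subseteq\overline M_{0,n}\times\mathcal Q$ be the closure of their image, with projection $\pi:Y\to\overline M_{0,n}$.

**Theorem 1.1.** *The morphism $\pi$ is flat, and there is an isomorphism of vector bundles*
$$\mathbb V(\mathfrak{sl}_r,\ell,\lambda)\cong\pi_*\mathcal O_Y(1).$$
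*The restriction map $T(\mathbb C^s,\lambda)\otimes\mathcal O\to\pi_*\mathcal O_Y(1)$ is surjective. Its kernel at any stable curve $C$ consists of the invariants that vanish on all configurations supported on scrolls over $C$.*

For $\ell=1$ the scroll is a rational normal curve, and $Y$ is the graph of Giansiracusa's morphism $\overline M_{0,n}\to(\mathbb P^{s-1})^n/\!\!/\mathrm{SL}_s$ [Gia13]. The isomorphism is then that of [GG12] and [BG15]. At higher level, GIT descriptions were known for the determinants of some special families [Fak12, GJMS13].

The restriction formula [BG15, Theorem 1.1] concerns two subspaces that meet in a point. It extends to intersections of any dimension.

**Theorem 1.2.** *Let $\mathbb P^{s_1-1}$ and $\mathbb P^{s_2-1}$ span $\mathbb P^{s-1}$ and meet in a $\mathbb P^{\ell-1}$, and let $\{1,\dots,n\}=I\sqcup J$. Restrict $T(\mathbb C^s,\lambda)$ to the configurations whose flags indexed by $I$ lie in the first subspace and whose flags indexed by $J$ lie in the second. Contraction along the intersection identifies the resulting space with*
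$$\bigoplus_{\mu\in\mathcal B,\ |\mu|=rs_1-|\lambda_I|}T\big(\mathbb C^{s_1},(\lambda_I,\mu)\big)\otimes T\big(\mathbb C^{s_2},(\lambda_J,\mu^c)\big).$$

### 1.2. Cyclic covers and Hodge bundles.

Fix integers $0\le c_i<r$ with $r\mid\sum c_i$. A degree $r$ cyclic cover of $C$ with branch weights $c_i$ is given by an $r$th root $L$ of $\mathcal O(-\sum c_ip_i)$. Let $\epsilon:\overline{\mathcal R}\to\overline{\mathcal M}_{g,n}$ be the moduli stack of such roots on twisted curves [Chi08]. The spaces $H^1(L)^*$ form an eigenbundle of the Hodge bundle of the covers, and we call its determinant $\Sigma$. For $g=0$ this is the cyclic bundle of [Fed11, BG15]. Let $\mathbb E$ be the Hodge bundle of $\overline{\mathcal M}_{g,n}$.

**Theorem 1.3.** *In $H^*(\overline{\mathcal M}_{g,n},\mathbb Q)$ we have*
$$\operatorname{ch}\mathbb V(\mathfrak{sl}_r,1,(\omega_{c_1},\dots,\omega_{c_n}))=r^{1-g}\,e^{-\frac{r+1}2c_1(\mathbb E)}\;\epsilon_*\operatorname{ch}(\Sigma^{\otimes r}).$$

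For $g=0$ the map $\epsilon$ has degree $1/r$, and the formula reduces to Fedorchuk's identity $c_1(\mathbb V)=r\,c_1(\Sigma)$ [Fed11]. The proof compares the formulas of [Chi08] and [MOPPZ17].

### 1.3. Factorization rules.

Let $\mathcal X\to\overline{\mathcal M}_{g,n}$ be the stack of torsion-free sheaves $E$ that have rank $\ell$ on every component of the curve. We give $\mathcal X$ and its fibers their reduced structures. On $\mathcal X$ there is a vector bundle $\mathcal W_\lambda$ with fibers
$$\mathcal W_\lambda(E)=\det R\Gamma(E)^{-r}\otimes\bigotimes_iS_{(\lambda^i)^T}E_{p_i}.$$
Our main result is the following.

**Theorem 1.4.** *Fix $g,n$ with $2g-2+n>0$, and $\lambda\in\mathcal B^n$ with $|\lambda|=rs$. There is a flat projective morphism $\pi:Y\to\overline{\mathcal M}_{g,n}$ with reduced fibers, and a relatively ample line bundle $\mathcal O_Y(1)$, such that the following are isomorphic:*

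(i) *the conformal block bundle $\mathbb V(\mathfrak{sl}_r,\ell,\lambda)$;*

(ii) *the direct image of $\mathcal W_\lambda$;*

(iii) *the direct image $\pi_*\mathcal O_Y(1)$.*

*Étale locally on the base, $Y$ is the closure of the locus of configurations supported on scrolls in a GIT quotient of flag configurations, and $\mathcal O_Y(1)$ is the GIT polarization. Moreover,*
$$\mathbb V(\mathfrak{sl}_{mr},\ell,\lambda[m])\cong\pi_*\mathcal O_Y(m)\quad\text{for every }m\ge1,$$
*and all these direct images commute with restriction to any stable curve.*

Over smooth curves, (i) $\cong$ (ii) is strange duality [NT92, Bel08, MO07, Oud11], which we take as input. The new content is at the boundary. An extension of strange duality to the boundary is noted as unproven in [MOPPZ17], even for level one and curves of compact type. The corresponding duality between $\mathfrak{sl}_r$ and $\mathfrak{sl}_\ell$ degenerates there [Muk16].

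Belkale and Fakhruddin [BF19] describe the dual of (i) using the stack of $\mathrm{SL}_r$-bundles, and we use their theorem too. That stack is not proper. If one fixes $r$ and scales the level, one obtains projective models, but they compute conformal blocks only at sufficiently divisible levels [BeG19, MY18]. In general no polarized variety does so at all levels [BGK16]. Theorem 1.4 shows that this obstruction disappears when one fixes the level and scales $r$.

Factorization of theta functions for torsion-free or Gieseker sheaves at a node was studied in [NR93, Sun00, Kau05]. Proposition 2.6 below adapts the method of the first two papers, which is based on generalized parabolic bundles [Bho92] and Hecke modification.

**Remark 1.5.** Theorem 1.3 is confined to level one and to Chern characters. At higher level, $c_1(\mathbb V)$ need not lie in the cone spanned by the cyclic bundles, even in genus zero [Swi11].

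## 2. Factorization of theta functions

In this section we prove that (i) and (ii) of Theorem 1.4 are isomorphic.

### 2.1. Preliminaries.

Here a *curve* is a disjoint union of stable pointed curves, and $\lambda\in\mathcal B^n$ is arbitrary. Given a node $q\in C$, let $\nu:C'\to C$ be the normalization at $q$, with the two preimages $q',q''$ marked. For $\mu\in\mathcal B$, let $\lambda\mu$ be the tuple on $C'$ obtained from $\lambda$ by placing $\mu$ at $q'$ and $\mu^c$ at $q''$.

Let $\mathrm{Bun}(C)$ be the stack of rank $r$ bundles $F$ with trivialized determinant. Such a bundle is a pair $(F',\gamma)$, where $F'\in\mathrm{Bun}(C')$ and $\gamma:F'_{q'}\to F'_{q''}$ has determinant one. So $\mathrm{Bun}(C)\to\mathrm{Bun}(C')$ is a fibration with fiber $\mathrm{SL}_r$. It follows from the case of smooth curves that $\mathrm{Bun}(C)$ is smooth and irreducible, and that its invertible functions are constant. Put
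$$\mathcal U_\lambda(F)=\big(\det R\Gamma(F)^{-1}\otimes\det R\Gamma(\mathcal O_C)^{r}\big)^{\ell}\otimes\bigotimes_iS_{\lambda^i}F_{p_i},\qquad V^\dagger(C,\lambda)=H^0(\mathrm{Bun}(C),\mathcal U_\lambda).$$

**Theorem 2.1** ([BF19, Theorem 1.7]; see [Pau96, LS97] for smooth curves). *For any family of stable pointed curves, the direct image of $\mathcal U_\lambda$ is canonically isomorphic to $\mathbb V(\mathfrak{sl}_r,\ell,\lambda)^*$. In particular, the fiber of this bundle at $C$ is $V^\dagger(C,\lambda)$.*

We have used Borel–Weil to remove the parabolic structures from the statement. The factor $\det R\Gamma(\mathcal O_C)^r$ gives the usual normalization, in which the determinant line is trivial along the trivial bundle. Conventions that differ by dualizing all the weights give isomorphic bundles, by the Chevalley involution.

Since $S_{\mu^c}F'_{q''}\cong(S_\mu F'_{q''})^*$, contraction with $S_\mu\gamma$ defines a map
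$$\iota_\mu:V^\dagger(C',\lambda\mu)\to V^\dagger(C,\lambda).$$
Its image depends only on the $\mathrm{SL}_r$-weight of $\mu$. The sum of these maps over $\mu\in\mathcal P$ is injective by the Peter–Weyl theorem. The factorization theorem of [TUY89] says that its source and target have the same dimension. Hence
$$V^\dagger(C,\lambda)=\bigoplus_{\mu\in\mathcal P}\iota_\mu V^\dagger(C',\lambda\mu).\tag{1}$$

### 2.2. Main definitions.

Let $\mathcal X(C)$ be the reduced stack of torsion-free sheaves on $C$ of rank $\ell$ on each component, in all degrees.

**Definition 2.2.** A *theta function of type $\lambda$* on $C$ assigns to each $E\in\mathcal X(C)$ a vector $\sigma(E)\in\mathcal W_\lambda(E)$. It must be compatible with isomorphisms and regular on every flat family with smooth base. We write $G(C,\lambda)$ for the space of theta functions.

Clearly $H^0(\mathcal X(C),\mathcal W_\lambda)\subseteq G(C,\lambda)$, with equality when $C$ is smooth. Scalar automorphisms force $\sigma(E)=0$ unless $r\chi(E)=|\lambda|$ holds on each connected component.

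We construct theta functions as determinants. Let $A^0\to A^1$ and $e:A^0\to M$ be maps of vector bundles, and put $k=\operatorname{rk}A^0-\operatorname{rk}A^1$. The top exterior power of $A^0\to A^1\oplus M$ has a component
$$\eta\in(\det A^0)^{-1}\otimes\det A^1\otimes\Lambda^kM.$$
This section vanishes where $A^0\to A^1$ is not surjective. Elsewhere it is the top exterior power of the restriction of $e$ to the kernel. We ignore signs that depend only on discrete data.

Suppose that $M=M_0\oplus M_1$ and that $M_1\to Q$ is a map to a bundle of rank $b$. By functoriality of exterior powers, the section attached to $A^0\to A^1\oplus Q$ and $A^0\to M_0$ is the image of $\eta$ under
$$\Lambda^kM\longrightarrow\Lambda^{k-b}M_0\otimes\Lambda^bM_1\longrightarrow\Lambda^{k-b}M_0\otimes\det Q.\tag{2}$$

In a family, $R\Gamma(F\otimes E)$ is locally represented by a complex $A^0\to A^1$, and evaluation at the marked points is represented by a map $e$. We therefore get a section
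$$\eta(F\otimes E)\in\det R\Gamma(F\otimes E)^{-1}\otimes\Lambda^{r\chi(E)}\Big(\bigoplus_iF_{p_i}\otimes E_{p_i}\Big).$$
The pointwise description shows that it is independent of choices.

**Lemma 2.3.** *For a family $(C,E)$ over a reduced base $S$, there is a unique isomorphism*
$$\det R\Gamma(F\otimes E)\cong\big(\det R\Gamma(F)\otimes\det R\Gamma(\mathcal O_C)^{-r}\big)^\ell\otimes\det R\Gamma(E)^r$$
*on $\mathrm{Bun}(C/S)$ that is the obvious one for $F=\mathcal O^r$.*

*Proof.* Two such isomorphisms differ by a unit. This unit is constant on fibers and equals $1$ at the trivial bundle, which proves uniqueness. Existence is therefore an étale local question on $S$.

Let $K$ be a sheaf that is flat and finite over $S$. Then $\det\Gamma(F\otimes K)\cong\det\Gamma(K)^r$ canonically. Indeed, locally on the base we can trivialize the $\mathrm{SL}_r$-bundle $F$ on the finite scheme $Z$ supporting $K$. A change of trivialization $a\in\mathrm{SL}_r(\mathcal O_Z)$ acts on $\Gamma(K)^r$ by a matrix with commuting blocks. Its determinant equals that of $\det a=1$ acting on $\Gamma(K)$.

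Locally on $S$ there are a relative effective divisor $H$ and a map $\mathcal O(-H)^\ell\to E$ that is injective on every fiber. Apply the preceding observation to the cokernel of this map and to $\mathcal O_H$. □

The skew Cauchy formula gives
$$\Lambda(F_p\otimes E_p)=\bigoplus_{\mu\in\mathcal B}S_\mu F_p\otimes S_{\mu^T}E_p.\tag{3}$$
The wedge pairing into $\det(F_p\otimes E_p)$ is perfect and equivariant. It therefore pairs the summand $\mu$ perfectly with the summand $\mu^c$, and trivially with all others.

By Lemma 2.3, the $\lambda$-component of $\eta(F\otimes E)$ is an element
$$\theta_\lambda(F,E)\in\mathcal U_\lambda(F)\otimes\mathcal W_\lambda(E),$$
regular in $(C,F,E)$. It defines a map
$$\theta:V^\dagger(C,\lambda)^*\longrightarrow H^0(\mathcal X(C),\mathcal W_\lambda)\subseteq G(C,\lambda).$$
It also defines a map from $\mathbb V(\mathfrak{sl}_r,\ell,\lambda)$ to the direct image of $\mathcal W_\lambda$ over $\overline{\mathcal M}_{g,n}$. This map is regular because, by Theorem 2.1, $\mathbb V$ is étale locally generated by evaluations at finitely many families of bundles $F$.

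**Theorem 2.4** (Strange duality, [Oud11]). *If $C$ is smooth, then $\theta:V^\dagger(C,\lambda)^*\to G(C,\lambda)$ is an isomorphism.*

In [Oud11] both spaces are written as sections on stacks of parabolic bundles. The two flags at $p_i$ determine a quotient $Q_i$ of $F_{p_i}\otimes E_{p_i}$ of dimension $|\lambda^i|$. The duality is given by the determinant section of $\ker(F\otimes E\to\bigoplus Q_i)$, which is $\theta_\lambda$ by (2). The diagrams there index subspaces, so they are complementary to ours. The disconnected case follows by taking tensor products. If $r\nmid|\lambda|$ on some connected component, both sides vanish.

### 2.3. Attaching maps.

Let $\Theta_\lambda(E)\subseteq V^\dagger(C,\lambda)$ be the image of $\mathcal W_\lambda(E)^*$ under $\theta_\lambda(\,\cdot\,,E)$. For a vector bundle $E'$ on $C'$ and an isomorphism $h:E'_{q'}\to E'_{q''}$, let $E_h$ be the glued bundle on $C$.

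**Proposition 2.5.** *For every $\mu\in\mathcal B$ we have $\iota_\mu\Theta_{\lambda\mu}(E')\subseteq\sum_h\Theta_\lambda(E_h)$.*

*Proof.* Since $\det R\Gamma(E_h)=\det R\Gamma(E')\otimes(\det E'_{q''})^{-1}$, the space $W=\mathcal W_\lambda(E_h)$ does not depend on $h$. Moreover,
$$\mathcal W_{\lambda\mu}(E')=W\otimes\operatorname{Hom}(S_{\mu^T}E'_{q'},S_{\mu^T}E'_{q''})^*.$$

For $F=(F',\gamma)$, the sheaf $F\otimes E_h$ is the kernel of
$$(\gamma\otimes h,-1):\nu_*(F'\otimes E')\longrightarrow F'_{q''}\otimes E'_{q''}.$$
Thus (2) and (3) give
$$\theta_\lambda(F,E_h)=u\sum_{\mu\in\mathcal B}a_\mu\,\big\langle\theta_{\lambda\mu}(F',E'),\,S_\mu\gamma\otimes S_{\mu^T}h\big\rangle.$$
Here the $a_\mu$ are nonzero constants, and $u$ compares the isomorphisms of Lemma 2.3 on $C$ and on $C'$. For fixed $h$, the factor $u$ is an invertible function on $\mathrm{Bun}(C)$, hence a nonzero constant. So for all $h$ and all $\xi\in W^*$,
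$$\sum_{\mu\in\mathcal B}a_\mu\,\iota_\mu\big\langle\theta_{\lambda\mu}(\,\cdot\,,E'),\,\xi\otimes S_{\mu^T}h\big\rangle\in\Theta_\lambda(E_h).$$

The $S_{\mu^T}$ are pairwise nonisomorphic irreducible representations of $\mathrm{GL}_\ell$. By the density theorem, the tuples $(S_{\mu^T}h)_\mu$ span $\bigoplus_\mu\operatorname{Hom}(S_{\mu^T}E'_{q'},S_{\mu^T}E'_{q''})$. Taking linear combinations over $h$, we can therefore isolate one $\mu$ and replace $S_{\mu^T}h$ by an arbitrary homomorphism. □

The next result bounds the space of theta functions from above.

**Proposition 2.6.** *There is an injection $G(C,\lambda)\hookrightarrow\bigoplus_{\mu\in\mathcal P}G(C',\lambda\mu)$.*

*Proof.* Take $E'\in\mathcal X(C')$ and an $\ell$-dimensional quotient $Q$ of $E'_{q'}\oplus E'_{q''}$. Then $E=\ker(\nu_*E'\to Q)$ lies in $\mathcal X(C)$, and this construction works in flat families.

Every $E$ arises in this way. Indeed, near $q$ we have $E\cong\mathcal O^a\oplus(\nu_*\mathcal O)^{\ell-a}$ for some $a$ [Ses82]. To obtain $E'$, take $\nu^*E$ modulo torsion and allow a simple pole at $q'$ in each of the last $\ell-a$ summands.

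We have $\det R\Gamma(E)^{-r}=\det R\Gamma(E')^{-r}\otimes(\det Q)^r$. The sections of $(\det Q)^r$ on the Grassmannian of quotients form the space
$$S_{(r^\ell)}(E'_{q'}\oplus E'_{q''})=\bigoplus_{\mu\in\mathcal B}S_{\mu^T}E'_{q'}\otimes S_{(\mu^c)^T}E'_{q''}.$$
So each $\sigma\in G(C,\lambda)$ has components $\sigma_\mu\in G(C',\lambda\mu)$, indexed by $\mu\in\mathcal B$, and these determine $\sigma$. We claim that the components with $\mu\in\mathcal P$ already determine it.

Suppose that $\sigma\neq0$ but $\sigma_\mu=0$ for all $\mu\in\mathcal P$. Let $k$ be the least size $|\mu|$ of a nonzero component. Choose $E'$ at which some component of size $k$ is nonzero. We will compute $\sigma$ on a one-parameter family in two ways.

Choose bases of $E'_{q'}$ and $E'_{q''}$, and represent quotients by $\ell\times2\ell$ matrices $(X\,|\,Z)$. Then $\sigma$ becomes a vector-valued polynomial $f=\sum f_\mu$ satisfying
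$$f(aX,aZ)=(\det a)^rf(X,Z)\qquad(a\in\mathrm{GL}_\ell).$$
The term $f_\mu$ has degree $r\ell-|\mu|$ in $Z$, and $f_\mu(1,Z)$ is a matrix coefficient of $S_{(\mu^c)^T}Z$.

If $f_\mu\ne0$, then $\mu_r>0$, so $(\mu^c)^T$ has fewer than $\ell$ rows. On the other hand, by the Cauchy formula, the ideal $(\det Z)$ is spanned by the matrix coefficients of partitions with exactly $\ell$ rows. Therefore $\sum_{|\mu|=k}f_\mu(1,Z)$ is not divisible by $\det Z$. It is thus nonzero at some matrix $Z_0$ of rank $\ell-1$. After changing bases, $Z_0=\operatorname{diag}(1,\dots,1,0)$.

For $t\in\mathbb A^1$, let $E_t$ be the sheaf given by $E'$ and $(1\,|\,tZ_0)$. By the choice of $k$ and $Z_0$, the polynomial $\sigma(E_t)$ has degree exactly $r\ell-k$ in $t$.

Now extend the bases to local frames. Modify $E'$ to a sheaf $E''$ by requiring the last coordinate to vanish at $q'$ and allowing the last coordinate a simple pole at $q''$. The same family $E_t$ is given by $E''$ and the matrix
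$$\big(Z_0\,\big|\,\operatorname{diag}(t,\dots,t,1)\big),$$
which has rank $\ell$ for every $t$. Let $f''$ be the polynomial that represents $\sigma$ at $E''$. Multiplying the last row by $t$, we find
$$\sigma(E_t)=t^{-r}f''(Z_0,t\cdot1)=\sum_\mu t^{\,r\ell-|\mu|-r}f''_\mu(Z_0,1).$$
By minimality of $k$, this has degree at most $r\ell-k-r$.

The two computations use trivializations of $\det R\Gamma(E_t)$ that are defined on all of $\mathbb A^1$. They differ by a unit of $\mathbb C[t]$, that is, by a constant. So the two degrees must agree, a contradiction. □

### 2.4. Inductive structure.

**Theorem 2.7.** *For every curve $C$ and every $\lambda$:*

(a) *the subspaces $\Theta_\lambda(E)$, for $E$ a vector bundle, span $V^\dagger(C,\lambda)$;*

(b) *$\theta:V^\dagger(C,\lambda)^*\to G(C,\lambda)$ is an isomorphism.*

*In particular, $G(C,\lambda)=H^0(\mathcal X(C),\mathcal W_\lambda)$, and a theta function is determined by its values on vector bundles.*

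*Proof.* We use induction on the number of nodes, starting from Theorem 2.4. Part (a) for $C$ follows from part (a) for $C'$, Proposition 2.5 and (1). It implies that $\theta$ is injective. By Proposition 2.6, part (b) for $C'$, and (1),
$$\dim G(C,\lambda)\le\sum_{\mu\in\mathcal P}\dim G(C',\lambda\mu)=\sum_{\mu\in\mathcal P}\dim V^\dagger(C',\lambda\mu)=\dim V^\dagger(C,\lambda).$$
So $\theta$ is bijective. □

**Corollary 2.8.** *The map $\theta$ is an isomorphism from $\mathbb V=\mathbb V(\mathfrak{sl}_r,\ell,\lambda)$ to the direct image of $\mathcal W_\lambda$ on $\overline{\mathcal M}_{g,n}$.*

*Proof.* Injectivity follows from Theorem 2.7. Let $S$ be étale over $\overline{\mathcal M}_{g,n}$, and let $\sigma$ be a section of $\mathcal W_\lambda$ on $\mathcal X_S$. Over each closed point $x\in S$ it equals $\theta(v(x))$ for a unique $v(x)\in\mathbb V_x$.

Fix $x$. By Theorem 2.7(a), there are vector bundles $E_j$ on $C_x$ and covectors $\xi_j\in\mathcal W_\lambda(E_j)^*$ such that the functionals $v\mapsto\xi_j(\theta(v)(E_j))$ form a basis of $\mathbb V_x^*$. Vector bundles on curves are unobstructed, so the $E_j$ and $\xi_j$ extend to an étale neighborhood of $x$. There they give a local frame of $\mathbb V^*$. The coordinates of $v$ in this frame are the regular functions $\xi_j(\sigma(E_j))$. Hence $v$ is a regular section, and $\sigma=\theta(v)$ because $\mathcal X_S$ is reduced. □

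## 3. Flag configurations

Here we prove Theorem 1.2 and express theta functions in terms of classical invariants.

### 3.1. Invariants.

Let $U$ be a vector space with $|\lambda|=r\dim U$. Put
$$A(\lambda)=\Big(\bigotimes_iS_{\lambda^i}\mathbb C^r\Big)^{\mathrm{SL}_r},\qquad T(U,\lambda)=\Big((\det U)^{-r}\otimes\bigotimes_iS_{(\lambda^i)^T}U\Big)^{\mathrm{GL}(U)}.$$
The determinant twist makes the identification of $T(U,\lambda)$ with the space of §1.1 independent of a basis of $U$. Apply the construction of §2.2 with $A^0=\mathbb C^r\otimes U$, $A^1=0$, and $e$ the diagonal map to $(\mathbb C^r\otimes U)^{\oplus n}$. The $\lambda$-component of $\eta$ is a tensor $\delta_\lambda\in A(\lambda)\otimes T(U,\lambda)$. The following fact is classical; compare [Bel04].

**Lemma 3.1.** *The tensor $\delta_\lambda$ induces an isomorphism $A(\lambda)^*\cong T(U,\lambda)$.*

*Proof.* Let $k=|\lambda|$. Suppose first that $n=k$ and each $\lambda^i$ is a single box. By Schur–Weyl duality, both spaces are irreducible representations of the symmetric group $\mathfrak S_k$. The tensor is the volume element of $\mathbb C^r\otimes U$, so it is nonzero and alternating. It is nondegenerate by Schur's lemma.

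In general, restrict these two representations to $\prod\mathfrak S_{|\lambda^i|}$. Then $A(\lambda)$ is the multiplicity space in the first of the irreducible representation indexed by $\lambda$. Likewise $T(U,\lambda)$ is the multiplicity space in the second of its twist by the sign. Up to a nonzero scalar, $\delta_\lambda$ is the corresponding block of the nondegenerate tensor above. □

### 3.2. Proof of Theorem 1.2.

The two subspaces and their intersection correspond to surjections $U_1\to K\leftarrow U_2$, with $\dim U_j=s_j$, $\dim K=\ell$, and $\mathbb C^s=U=U_1\times_KU_2$. Trivialize all determinant lines, and put
$$W_1=\bigotimes_{i\in I}S_{(\lambda^i)^T}U_1,\qquad W_2=\bigotimes_{i\in J}S_{(\lambda^i)^T}U_2.$$
Restriction is the natural map $\mathrm{res}:T(U,\lambda)\to W_1\otimes W_2$. Contraction with the nonzero pairing
$$S_{\mu^T}U_1\otimes S_{(\mu^c)^T}U_2\longrightarrow S_{\mu^T}K\otimes S_{(\mu^c)^T}K\longrightarrow\mathbb C$$
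defines a map $\kappa_\mu$ from the summand $\mu$ in the theorem to $W_1\otimes W_2$.

The space $T(U_1,(\lambda_I,\mu))$ is the multiplicity space of $(S_{\mu^T}U_1)^*$ in $W_1$, and similarly for $W_2$. These isotypic components are distinct for distinct $\mu$ of the given size. So $\bigoplus\kappa_\mu$ is injective. For the same reason, the contractions
$$\iota_\mu:A(\lambda_I,\mu)\otimes A(\lambda_J,\mu^c)\to A(\lambda)$$
have injective sum.

Apply (2) with $A^0=\mathbb C^r\otimes(U_1\oplus U_2)$ and $Q=\mathbb C^r\otimes K$. Using (3), we get
$$(1\otimes\mathrm{res})\,\delta_\lambda=\sum_\mu a_\mu\,(\iota_\mu\otimes\kappa_\mu)\big(\delta_{(\lambda_I,\mu)}\otimes\delta_{(\lambda_J,\mu^c)}\big)$$
with nonzero constants $a_\mu$. Contract both sides with all elements of $A(\lambda)^*$. By Lemma 3.1, the left side yields the image of $\mathrm{res}$, and the right side yields the image of $\bigoplus\kappa_\mu$. □

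### 3.3. Invariants and embeddings.

Now let $g$ be arbitrary and $|\lambda|=rs$. Over $\mathcal X$, form the bundle of complete flags of quotients of $E_{p_1},\dots,E_{p_n}$. By Borel–Weil it carries a line bundle $\mathcal L$ such that $\mathcal L^m$ pushes forward to $\mathcal W_{\lambda[m]}$, the latter being defined with $mr$ in place of $r$.

Let $R_m$ be the direct image of $\mathcal L^m$ on $\overline{\mathcal M}_{g,n}$ for $m\geq1$, and let $R_0=\mathcal O$. Then $R=\bigoplus R_m$ is a sheaf of graded algebras. By §2.4, for $m\ge1$ and each point $x$,
$$R_m\cong\mathbb V(\mathfrak{sl}_{mr},\ell,\lambda[m]),\qquad R_m|_x=G(C_x,\lambda[m]).\tag{4}$$

We will show that $R$ is locally a quotient of a classical ring of invariants. In positive genus this requires evaluation at additional points, as in the Mumford–Seshadri construction of moduli of bundles [Ses82].

Let $S$ be a small affine étale neighborhood of a point of $\overline{\mathcal M}_{g,n}$. Choose a relative effective divisor $H$ and a sum of disjoint sections $D\in|rH|$, both avoiding the nodes and marked points, such that:

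- $D$ is a disjoint union of $r+3$ subsets $D_a$ with $H^0(C_x,\omega(-D_a))=0$ for all $x\in S$;
- $N:=s+\ell\deg H\ge\ell(g+1)$.

By Bertini's theorem and semicontinuity this is possible when $H$ has large degree on every component. If $g=0$ and $s\ge\ell$, we take $H=D=0$.

Let $\lambda^+$ be the tuple $\lambda$ together with the one-row partition $(\ell)$ at each point of $D$. Then $|\lambda^+|=rN$. Put
$$T_m=T(\mathbb C^N,\lambda^+[m]),\qquad T=\bigoplus_{m\ge0}T_m.$$
This is the ring of invariants of $n+\deg D$ flags in $\mathbb P^{N-1}$.

Let $Z_m$ be the product, over $y\in D$, of the Grassmannian of $m$-dimensional quotients $Q_y$ of $\mathbb C^{mr}$. For $z\in Z_m$, define
$$F_z=\ker\Big(\mathbb C^{mr}\otimes\mathcal O(H)\longrightarrow\bigoplus_{y\in D}Q_y\otimes\mathcal O(H)_y\Big).$$
Its determinant $\mathcal O(mrH-mD)$ is trivialized by the equation of $D$.

**Lemma 3.2.** *For all $x\in S$ and all $m\ge1$, the map $z\mapsto F_z$ from $Z_m$ to the stack of $\mathrm{SL}_{mr}$-bundles on $C_x$ is dominant.*

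*Proof.* The stack is smooth and irreducible, so it suffices to find one point where the differential is surjective.

Let $K_y=\ker(\mathbb C^{mr}\to Q_y)$. Let $\mathcal N$ be the sum of $\mathcal End_0F_z$ and $\mathfrak{sl}_{mr}\otimes\mathcal O$ inside the sheaf of rational matrices. The differential at $z$ is the coboundary map of
$$0\to\mathcal End_0F_z\to\mathcal N\to\bigoplus_y\operatorname{Hom}(K_y,Q_y)\to0,$$
so its cokernel is $H^1(\mathcal N)$. Under the trace form, $\mathcal N^*$ is the intersection of $\mathcal End_0F_z$ and $\mathfrak{sl}_{mr}\otimes\mathcal O$. By Serre duality, the cokernel is therefore dual to
$$\{\phi\in\mathfrak{sl}_{mr}\otimes H^0(\omega):\phi(y)\text{ preserves }K_y\text{ for all }y\in D\}.$$

Write the dual of $\mathbb C^{mr}$ as $\mathbb C^r\otimes\mathbb C^m$, and let $M_1,M_2$ generate the algebra $\operatorname{End}\mathbb C^m$. Consider the following $r+3$ subspaces of dimension $m$:
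$$e_j\otimes\mathbb C^m\ \ (1\le j\le r),\qquad\Big(\sum_je_j\Big)\otimes\mathbb C^m,\qquad\{e_1\otimes v+e_2\otimes M_jv\}\ \ (j=1,2).$$
An endomorphism preserving the first $r+1$ has the form $1\otimes M$, and the last two force $M$ to be scalar.

Choose $z$ so that $K_y$ is the annihilator of the $a$th subspace for $y\in D_a$. Modulo the stabilizer of that annihilator, $\phi$ is a vector of sections of $\omega(-D_a)$, hence zero. So $\phi$ takes values in all $r+3$ stabilizers. It is scalar and traceless, and therefore zero. □

**Proposition 3.3.** *There is a surjection of graded algebras $T\otimes\mathcal O_S\to R|_S$ with the following property. Let $f\in T_m$ with $m\geq1$, and let $E$ be a vector bundle with $\chi(E)=s$. If $H^1(E(H))=0$, then the value of the image of $f$ at $E$ is obtained by applying the evaluation maps of $H^0(E(H))\cong\mathbb C^N$ to $f$. Otherwise the value is zero.*

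*Proof.* We first identify the lines in which the values lie. Put
$$\mathcal D(E)=\det R\Gamma(E(H))^{-r}\otimes\bigotimes_{y\in D}\det E(H)_y.$$
The sequence defining $F_z$ gives
$$\det R\Gamma(F_z\otimes E)^{-1}=\mathcal D(E)^m\otimes\bigotimes_y(\det Q_y)^\ell.$$
In the same way, $\det R\Gamma(F_z)^{-1}\otimes\det R\Gamma(\mathcal O)^{mr}$ is $\bigotimes_y\det Q_y$ times the $m$th power of a fixed line bundle on $S$. We shrink $S$ and trivialize that line bundle.

Lemma 2.3 now gives an isomorphism $\alpha_m:\mathcal D(E)^m\cong\det R\Gamma(E)^{-mr}$. It is independent of $z$, because $Z_m$ is complete and connected. By their uniqueness, the isomorphisms of Lemma 2.3 are multiplicative for direct sums. Taking for $z$ the sum of $m$ copies of a point of $Z_1$, we see that $\alpha_m=\pm\alpha_1^m$. We use $\alpha_1^m$ to identify $\mathcal W_{\lambda^+[m]}(E(H))$ with $\mathcal W_{\lambda[m]}(E)$. The rule in the statement then makes sense, and it is multiplicative.

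By (2), $\theta_{\lambda[m]}(F_z,E)$ is obtained from $\theta_{\lambda^+[m]}(\mathcal O^{mr},E(H))$ by applying the projection $S_{(\ell^m)}\mathbb C^{mr}\to(\det Q_y)^\ell$ at each $y\in D$. The latter tensor is zero if $H^1(E(H))\ne0$. Otherwise it is the image of $\delta_{\lambda^+[m]}$ under the evaluation maps.

Let $\xi$ be a covector on $\bigotimes_iS_{\lambda^i[m]}\mathbb C^{mr}\otimes\bigotimes_y(\det Q_y)^\ell$. Evaluating at $F_z$ and applying $\xi$ defines a section $v_{z,\xi}$ of $\mathbb V(\mathfrak{sl}_{mr},\ell,\lambda[m])$ over $S$. Contracting $\delta_{\lambda^+[m]}$ with $z$ and $\xi$ defines an invariant $f_{z,\xi}\in T_m$. We have just shown that the rule in the statement sends $f_{z,\xi}$ to $\pm\theta(v_{z,\xi})$ on vector bundles.

The representation $S_{(\ell^m)}\mathbb C^{mr}$ is irreducible, so the projections to the lines $(\det Q_y)^\ell$ span its dual. By Lemma 3.1, the $f_{z,\xi}$ therefore span $T_m$. Sections of $R_m$ are determined by their values on vector bundles, so the rule defines a map $T_m\otimes\mathcal O_S\to R_m|_S$. By Lemma 3.2, the $v_{z,\xi}$ span every fiber of the conformal block bundle. Hence the map is surjective. □

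### 3.4. Scrolls over nodal rational curves.

**Lemma 3.4.** *Let $C$ be a stable rational curve, and suppose $s\ge\ell$. Then $V^\dagger(C,\lambda)$ is spanned by the $\Theta_\lambda(E)$ with $E$ a globally generated vector bundle of degree $s-\ell$.*

*Proof.* If $C$ is smooth, these bundles are dense among the bundles with $\chi(E)=s$, and Theorem 2.7 applies. Otherwise we use induction on the number of nodes. Write $C'=C_1\sqcup C_2$, with $q'\in C_1$, and let $I$ index the $p_i$ on $C_1$.

Take $\mu\in\mathcal P$ with $V^\dagger(C',\lambda\mu)\neq0$. The partitions $\mu(a)=\mu+(a^r)$, for $0\le a\le\ell-\mu_1$, lie in $\mathcal B$ and all give the same summand of (1). The total weights of $\lambda\mu(a)$ on the two components are $rs_1(a)$ and $rs_2(a)$, where
$$s_1(a)=s_1(0)+a,\qquad s_1(a)+s_2(a)=s+\ell.$$

The trivial bundle is dense in $\mathrm{Bun}(C_1)$, since $H^1(\mathcal O_{C_1})=0$. So $A(\lambda_I,\mu(a))\ne0$, and by Lemma 3.1 the partition $\mu(a)$ has at most $s_1(a)$ columns. Similarly, $\mu(a)^c$ has at most $s_2(a)$ columns. In particular, $s_1(\ell-\mu_1)\ge\ell$ and $s_2(0)\ge\ell$.

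Let $a$ be least with $s_1(a)\ge\ell$. Either $a=0$, or $s_1(a)=\ell$ and $s_2(a)=s$. In both cases $s_2(a)\ge\ell$, so the inductive hypothesis applies to both components. Gluing globally generated bundles at a separating node gives a globally generated bundle. The result now follows from Proposition 2.5 applied to $\mu(a)$. □

## 4. Cyclic covers

In this section we prove Theorem 1.3. For $0\le a<r$, put $w_a=a(r-a)/2r$, and regard $w$ as an even function on $\mathbb Z/r$.

### 4.1. Determinants of eigenbundles.

The map $\epsilon$ is flat and proper of degree $r^{2g-1}$. At each node the root $L$ has multiplicities $a$ and $-a$ in $\mathbb Z/r$ on the two branches. Accordingly, the pullback of the boundary divisor of $\overline{\mathcal M}_{g,n}$ is a sum $\sum\Delta_a$, with $a$ taken up to sign.

The space $H^0(L)$ vanishes except on the components where $L$ is trivial, and there it forms a torsion line bundle. So $c_1(\Sigma)=c_1(R\Gamma(L))$ rationally. With $B_2(x)=x^2-x+\frac16$, Chiodo's formula [Chi08, Theorem 1.1.1] in degree one reads
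$$2c_1(\Sigma)=B_2(0)\,\kappa_1-\sum_iB_2(c_i/r)\,\psi_i+\sum_aB_2(a/r)\,\Delta_a.$$
Mumford's relation pulls back to $12c_1(\mathbb E)=\kappa_1-\sum\psi_i+\sum\Delta_a$. Combining the two gives
$$r\,c_1(\Sigma)=r\,c_1(\mathbb E)+\sum_iw_{c_i}\psi_i-\sum_aw_a\Delta_a.\tag{5}$$

### 4.2. Proof of Theorem 1.3.

Let $\Gamma$ be a stable graph, with gluing map $\xi_\Gamma:\overline{\mathcal M}_\Gamma\to\overline{\mathcal M}_{g,n}$. A *weighting* assigns an element of $\mathbb Z/r$ to each half-edge, with value $c_i$ on the $i$th leg, and with sum zero on each edge and at each vertex. There are $r^{h^1(\Gamma)}$ weightings. For a weighting $a$, put
$$[\Gamma,a]=\frac1{|\operatorname{Aut}\Gamma|}\,\xi_{\Gamma*}\prod_{\text{edges }e}\frac{1-\exp\big(w_{a(e)}(\psi'_e+\psi''_e)\big)}{\psi'_e+\psi''_e}.$$

At level one the central charge is $r-1$, and the conformal weight of $\omega_a$ is $w_a$. The rank at a vertex of genus $g_v$ is $r^{g_v}$ if the weights there sum to zero, and is zero otherwise. So the Chern character formula of [MOPPZ17], in the form given in [DGT22], specializes to
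$$\operatorname{ch}\mathbb V=\exp\Big(\tfrac{r-1}2c_1(\mathbb E)+\sum_iw_{c_i}\psi_i\Big)\sum_{\Gamma,a}r^{\,g-h^1(\Gamma)}[\Gamma,a].\tag{6}$$

We push forward the exponential of (5) by the method of [JPPZ17, Corollary 4]. Locally, $\sum w_a\Delta_a=\sum_ew_{a(e)}\epsilon^*D_e$, where the $D_e$ are the branches of the boundary. The normal bundle of $D_e$ has class $-\psi'_e-\psi''_e$. Expanding over sets of branches, we write $\exp(-\sum w_a\Delta_a)$ as a sum over pairs $(\Gamma,a)$. The term for $(\Gamma,a)$ is $1/|\operatorname{Aut}\Gamma|$ times the product over edges displayed above, pushed forward from the part of $\overline{\mathcal M}_\Gamma\times_{\overline{\mathcal M}_{g,n}}\overline{\mathcal R}$ on which the multiplicities are $a$.

This part has degree $r^{2g-1-h^1(\Gamma)}$ over $\overline{\mathcal M}_\Gamma$. Indeed, by flatness we can count roots on a nearby smooth curve $C$. They form a torsor under $H^1(C,\mathbb Z/r)$. This group acts transitively on weightings, by evaluation on the vanishing cycles, so all weightings occur equally often. Therefore
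$$\epsilon_*e^{r\,c_1(\Sigma)}=\exp\Big(r\,c_1(\mathbb E)+\sum_iw_{c_i}\psi_i\Big)\sum_{\Gamma,a}r^{\,2g-1-h^1(\Gamma)}[\Gamma,a].$$
Comparison with (6) proves the theorem. □

## 5. Conclusion

We now assemble the proofs of Theorems 1.4 and 1.1.

*Proof of Theorem 1.4.* The isomorphism (i) $\cong$ (ii) is Corollary 2.8, and it is compatible with fibers by Theorem 2.7.

Put $Y=\operatorname{Proj}R$, with $R$ as in §3.3. By Proposition 3.3, $Y_S$ is a closed subscheme of $S\times\mathcal Q$, where $\mathcal Q=\operatorname{Proj}T$ is a GIT quotient of flag configurations. By (4), each $R_m$ is locally free, so $\pi$ is flat. The ring $R|_x$ is reduced, because theta functions are multiplied pointwise. So the fibers of $\pi$ are reduced.

The sheaf $\mathcal O_{\mathcal Q}(1)$ is invertible. To see this, pass to the partial flag varieties on which the linearization is ample. The stabilizer in $\mathrm{GL}_N$ of a configuration is the unit group of an algebra, hence is connected. At a semistable point it acts on the linearization through a character of finite order, which must be trivial. Kempf's descent lemma [DN89, Théorème 2.3] then applies. Thus $\mathcal O_Y(1)$ is a relatively ample line bundle, and its powers are the $\mathcal O_Y(m)$.

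Next we identify $Y_S$ inside $S\times\mathcal Q$. On a smooth curve, call $E(H)$ a scroll if $\chi(E)=s$ and $E(H)$ is globally generated with $H^1(E(H))=0$. Since $N\ge\ell(g+1)$, a sum of line bundles of degree at least $2g$ gives an example. So scrolls are dense in the irreducible stack of bundles with $\chi(E)=s$. A section of $R_m$ is zero if it vanishes over smooth curves. Hence the kernel of $T_m\otimes\mathcal O_S\to R_m|_S$ consists exactly of the invariants that vanish on configurations supported on scrolls over smooth curves. This shows that $Y_S$ is the closure of that locus.

It remains to show that $R_m|_x\to H^0(Y_x,\mathcal O(m))$ is bijective for all $m\ge1$. It is injective because $R|_x$ is reduced. Let $\tau\in H^0(Y_x,\mathcal O(m))$. For $k$ large and divisible, $\tau^k$ lies in $R_{km}|_x$.

Consider a family of flagged sheaves on $C_x$ with smooth base $B$. Let $B^\circ$ be the open set where some element of $R|_x$ of positive degree is nonzero. The local expressions $\tau=a/f^j$, with $a,f\in R|_x$ homogeneous, define a section $\sigma$ of $\mathcal L^m$ on $B^\circ$. Its $k$th power extends to a regular section on $B$ that vanishes off $B^\circ$. Since $B$ is normal, the extension of $\sigma$ by zero is regular as well.

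Thus $\sigma$ is a theta function in the sense of Definition 2.2, and it lies in $R_m|_x$ by (4). The identities $f^{j+1}\sigma=fa$ hold pointwise, so $\sigma$ maps to $\tau$.

By Grauert's theorem, $R_m\to\pi_*\mathcal O_Y(m)$ is therefore an isomorphism compatible with base change. Together with (4), this completes the proof. □

*Proof of Theorem 1.1.* Take $H=D=0$. The construction of §3.3 is then global on $\overline M_{0,n}$, and $\operatorname{Proj}R$ is the variety $Y$ of §1.1. Theorem 1.4 and Proposition 3.3 give flatness, the isomorphism and surjectivity. By Lemma 3.4, a theta function on a stable rational curve is zero exactly when it vanishes on all scrolls. This gives the description of the kernel. □

### 5.1. The case $g=n=1$.

As a check on the normalizations, take $\ell=1$ and the zero weight. The rank one torsion-free sheaves with $\chi=0$ on $(C,p)$ are the sheaves $I_y(p)$, for $y\in C$. So $Y$ is the universal curve, and $\mathcal O_Y(1)=\mathcal O(rp)$. Theorem 1.4 gives $\mathbb V\cong\pi_*\mathcal O(rp)$, which has a filtration with quotients $\mathcal O,\mathbb E^{-2},\dots,\mathbb E^{-r}$. Hence
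$$c_1(\mathbb V)=\Big(1-\frac{r(r+1)}2\Big)c_1(\mathbb E).$$
In Theorem 1.3, only the trivial root has $H^1(L)\ne0$, so $\epsilon_*\operatorname{ch}(\Sigma^{\otimes r})=r+c_1(\mathbb E)$. Multiplying by $e^{-\frac{r+1}2c_1(\mathbb E)}$ gives the same first Chern class.
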